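\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}

\title{Leading coefficients of Kazhdan--Lusztig polynomials\\
between different two-sided cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xi proved that in a finite or affine symmetric group the leading
coefficient $\mu(y,w)$ is at most $1$ whenever $y<w$ and $a(y)<a(w)$.
We show that this fails for general Coxeter groups. Such coefficients
take every positive integer value in one simply laced group of rank
four, and they are unbounded in type $E_{10}$. When $y$ lies in a
standard parabolic subgroup and $w$ does not, we identify each
non-zero coefficient of this kind with a structure constant of the
asymptotic ring of the subgroup. We also prove that Xi's bound holds
in every affine Weyl group when $w$ is in the lowest two-sided cell.
\end{abstract}

\section*{}

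The leading coefficients $\mu(y,w)$ of the Kazhdan--Lusztig
polynomials of a Coxeter group $W$ label the edges of its $W$-graph
(see [KL]). They can exceed $1$ already in a symmetric group, as
McLarnan and Warrington found in [MW]. Scott and Xi [SX] obtained
large values in type $\tilde A_n$ from tensor product multiplicities.
In their examples $y$ and $w$ lie in the same two-sided cell.

The edges along which both the length and Lusztig's $a$-function
increase appeared to be much simpler. Using a formula of Springer, Xi
[X] proved that
$$y<w\ \textrm{ and }\ a(y)<a(w)\quad\Longrightarrow\quad
\mu(y,w)\le 1 \eqno{(*)}$$
in types $A_n$ and $\tilde A_n$. Wang's computation [W, Theorems 7.1
and 7.2] gives $(*)$ in type $\tilde B_2$, although $\mu$ takes larger
values in that group. Green [Gr] proved a related bound for fully
commutative $y$ in type $\tilde A_n$. This raises the question
whether $(*)$ holds in every Coxeter group. To our knowledge no
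counterexample was known.

In this paper we answer the question in the negative. The main results
are the following.

(1) Let $\mathfrak g$ be a simple complex Lie algebra. Every tensor
product multiplicity for the adjoint group of $\mathfrak g$ is a
leading coefficient $\mu(y,w)$ with $a(y)<a(w)$ in a single Coxeter
group of rank $\mathrm{rank}\,\mathfrak g+2$. If
$\mathrm{rank}\,\mathfrak g\ge2$, then no constant can replace $1$ in
$(*)$ for this group (Theorem 2.1 and Corollary 2.2).

(2) In any Coxeter group of finite rank, we compute $\mu(y,w)$ when
$a(y)<a(w)$ and some standard parabolic subgroup contains $y$ but not
$w$. It vanishes unless $a(w)=a(y)+1$, and its non-zero values are
structure constants of the asymptotic ring of the subgroup
(Theorem 3.2).

(3) In any irreducible affine Weyl group, $(*)$ holds when $w$ is in
the lowest two-sided cell. In fact $\mu(y,w)\ne0$ then forces
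$l(w)=l(y)+1$ (Theorem 5.3). For type $\tilde B_2$ this is
[W, Theorem 7.1].

Our counterexamples are neither finite nor affine. We do not decide
whether $(*)$ holds for all cells of all finite and affine Weyl groups.

\section{Preliminaries}

In this section we fix notation and state the known results that we
use.

\subsection{Basic definitions and conventions}

Let $(W,S)$ be a Coxeter system with $S$ finite, with length function
$l$, Bruhat order $\le$ and neutral element $e$. A product of elements
of $W$ is \emph{reduced} if its length is the sum of the lengths of the
factors. The left and right descent sets of $w$ are $\mathcal L(w)$
and $\mathcal R(w)$.

Put $\xi=v-v^{-1}$. The Hecke algebra $\mathcal H$ over
$\mathbb Z[v,v^{-1}]$ has a basis $\{T_w\}$, with $T_s^2=1+\xi T_s$
for $s\in S$ and $T_xT_y=T_{xy}$ when $xy$ is reduced. The
Kazhdan--Lusztig element $C_w=\sum_{y\le w}p_{y,w}T_y$ is the unique
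bar-invariant element of
$T_w+\sum_y v^{-1}\mathbb Z[v^{-1}]T_y$. We have
$p_{y,w}=v^{l(y)-l(w)}P_{y,w}(v^2)$, and $\mu(y,w)$ is the coefficient
of $v^{-1}$ in $p_{y,w}$. In particular $\mu(y,w)=0$ unless $y<w$.

We write $[v^i]g$ for the coefficient of $v^i$ in $g$, and
$$T_xT_y=\sum_z f_{x,y,z}T_z,\qquad C_xC_y=\sum_z h_{x,y,z}C_z.$$
Let $\tau$ be the coefficient of $T_e$, so that
$\tau(T_{x^{-1}}T_y)=\delta_{x,y}$. The following facts are standard
(see [KL] and [L3]).

\medskip
\noindent(a) We have $\tau(C_{y^{-1}}C_w)=\sum_xp_{x,y}p_{x,w}$. Hence
$\mu(y,w)=[v^{-1}]\tau(C_{y^{-1}}C_w)$ if $w\not\le y$.

\noindent(b) Each $f_{x,y,z}$ is a polynomial in $\xi$ with
non-negative coefficients, and $f_{x,y,z}=f_{x^{-1},z,y}$.

\noindent(c) Let $\mu(y,w)\neq0$. If
$s\in\mathcal L(w)\setminus\mathcal L(y)$, then $w=sy$ and
$\mu(y,w)=1$. If $s\in\mathcal L(y)\setminus\mathcal L(w)$, then
$y\le_Lw$. The same holds on the right.

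\subsection{The $a$-function}

Let $a(z)$ be the largest degree of the $h_{x,y,z}$ for $x,y\in W$,
and put $\gamma_{x,y,z^{-1}}=[v^{a(z)}]h_{x,y,z}$. These integers are
the structure constants of the asymptotic ring. The function $a$ is
bounded by [CH], and the $p_{y,w}$ and $h_{x,y,z}$ have non-negative
coefficients by [EW]. So Lusztig's properties P1--P15 hold for $W$
[L3, Chapters 14 and 15]. We need the following consequences.

\medskip
\noindent(a) We have $\deg p_{e,z}\le-a(z)$. Let $\mathcal D$ be the
set of $z$ for which equality holds. For $d\in\mathcal D$ we have
$[v^{-a(d)}]p_{e,d}=1$. Every left cell and every right cell contains
exactly one element of $\mathcal D$.

\noindent(b) If $z\le_Lw$, then $a(z)\ge a(w)$, and equality implies
$z\sim_Lw$. The same holds for $\le_R$. In particular
$a(z_1z_2z_3)\ge a(z_2)$ for a reduced product $z_1z_2z_3$.

\noindent(c) If $\gamma_{x,y,z^{-1}}\ne0$, then $a(x)=a(y)=a(z)$. If
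moreover $y\in\mathcal D$, then $x=z$. Also $a(x)=a(x^{-1})$ for all
$x$.

\noindent(d) For $I\subseteq S$, the $a$-function of the parabolic
subgroup $W_I$ is the restriction of that of $W$. If $W_I$ is finite
with longest element $w_I$, then $a(w_I)=l(w_I)$, and $a(x)<l(w_I)$
for the other $x\in W_I$.

\subsection{Parabolic subgroups}

Let $I\subseteq S$. Write $w=w_{(I)}w^{(I)}$, where $w_{(I)}\in W_I$
and $w^{(I)}$ is the shortest element of $W_Iw$. The elements
$B_w=C_{w_{(I)}}T_{w^{(I)}}$ form a basis of $\mathcal H$. Write
$$C_w=\sum_z p^*_{z,w}B_z,\qquad B_w=\sum_z q^*_{z,w}C_z.$$

\noindent(a) We have $p^*_{w,w}=q^*_{w,w}=1$. For $z\ne w$, both
$p^*_{z,w}$ and $q^*_{z,w}$ lie in $v^{-1}\mathbb Z[v^{-1}]$, and they
vanish unless $z<w$ and $a(z_{(I)})\ge a(w_{(I)})$.

\medskip
For $p^*$ this follows from 1.2(b) and Geck's result
[Ge, Proposition 3.3], which gives $z_{(I)}\le_Rw_{(I)}$ in $W_I$
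whenever $p^*_{z,w}\ne0$. The assertion for $q^*$ follows by inverting
a unitriangular matrix.

We also use a special case of the description of double cosets (see
[AB, \S2.3.2]).

\medskip
\noindent(b) Let $t\in S\setminus I$ and $K=\{s\in I\mid st=ts\}$. Let
$X$ be the set of $u\in W_I$ which are shortest in $uW_K$. Every
element of $W_ItW_I$ is uniquely of the form $uktu'$ with $u\in X$,
$k\in W_K$ and $u'\in X^{-1}$, and all these products are reduced.

\subsection{Affine Weyl groups}

Let $\mathfrak g$ be a simple complex Lie algebra with Weyl group
$W_0$ and root lattice $Q$. Let $w_0$ be the longest element of $W_0$
and $N=l(w_0)$. The affine Weyl group $W_{\rm af}=W_0\ltimes Q$ is
generated by the simple reflections of $W_0$ and one further
reflection $s_0$.

\medskip
\noindent(a) In $W_{\rm af}$ we have $a(z)\le N$ for all $z$ [L2]. The
lowest two-sided cell $c_0=\{z\mid a(z)=N\}$ consists of the reduced
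products $xw_Jx'$ with $W_J$ finite and $l(w_J)=N$ [Sh].

\medskip
Let $Q^+$ be the set of dominant elements of $Q$. For $\lambda\in Q^+$
let $V(\lambda)$ be the simple $\mathfrak g$-module of highest weight
$\lambda$, and let $n_\lambda\in c_0$ be the longest element of
$W_0\lambda W_0$. Let $m_{\lambda,\nu}^\kappa$ be the multiplicity of
$V(\kappa)$ in $V(\lambda)\otimes V(\nu)$. Lusztig [L1, \S8] proved

\medskip
\noindent(b) $\displaystyle C_{n_\lambda}C_{n_\nu}=
\Big(\sum_{u\in W_0}v^{2l(u)-N}\Big)
\sum_{\kappa\in Q^+}m^\kappa_{\lambda,\nu}C_{n_\kappa}.$

\section{The counterexamples}

Keep the notation of 1.4. Add a vertex $t$ to the Coxeter graph of
$W_{\rm af}$ and join it to $s_0$ only, by an edge with any label
$3\le m\le\infty$. Let $W$ be the resulting Coxeter group. For
$\lambda,\nu\in Q^+$ put
$$w_{\lambda,\nu}=n_\lambda\,w_0\,t\,n_\nu\in W.$$
In Section 4 we will prove the following result.

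\medskip
\noindent{\bf Theorem 2.1} For all $\lambda,\nu,\kappa\in Q^+$ we have
$$a(n_\kappa)<a(w_{\lambda,\nu})\qquad\textrm{and}\qquad
\mu(n_\kappa,w_{\lambda,\nu})=m^\kappa_{\lambda,\nu}.$$

\noindent{\bf Corollary 2.2} (i) If $\mathfrak g$ has rank at least
$2$, then the numbers $\mu(y,w)$ with $y<w$ in $W$ and $a(y)<a(w)$ are
unbounded. In particular this holds for the Weyl group of type
$E_{10}$.

\noindent(ii) If $\mathfrak g=\mathfrak{sl}_3$, so that $W$ has rank
four, then every positive integer is such a number.

\medskip
\noindent{\bf Proof.} Let $\rho$ be half the sum of the positive
roots. Weyl's formula gives
$$\mathrm{ch}\,V(2k\rho)=\prod_{\alpha>0}
\big(e^{k\alpha}+e^{(k-1)\alpha}+\cdots+e^{-k\alpha}\big).$$
In rank at least $2$ there are positive roots $\alpha,\beta$ whose sum
is a root. The relations $j\alpha+j\beta-j(\alpha+\beta)=0$ with
$|j|\le k$ show that the zero weight space of $V(2k\rho)$ has dimension
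at least $2k+1$. For $\lambda\in Q^+$ far enough from the walls, this
dimension equals $m^\lambda_{\lambda,2k\rho}$. So (i) follows from
Theorem 2.1. Type $E_{10}$ is the case where $\mathfrak g$ has type
$E_8$ and $m=3$.

For $\mathfrak{sl}_3$ we have $\rho\in Q^+$, and the
Littlewood--Richardson rule gives $m^{k\rho}_{k\rho,k\rho}=k+1$. This
proves (ii). \hfill$\Box$

\medskip
\noindent{\bf Example 2.3} Let $s_0,s_1,s_2$ generate the group of type
$\tilde A_2$, let $t$ commute with $s_1$ and $s_2$, and let $s_0t$ have
order $3$. Here $w_0=s_1s_2s_1$ and $n_\rho=w_0s_0w_0$. The elements
$$y=w_0s_0w_0,\qquad w=w_0s_0w_0\,t\,s_0w_0$$
have lengths $7$ and $12$. They satisfy $a(y)<a(w)$ and $\mu(y,w)=2$,
because the adjoint representation of $\mathfrak{sl}_3$ occurs twice in
its tensor square.

\section{Computing $\mu(y,w)$ for $y\in W_I$ and $w\notin W_I$}

In this section $(W,S)$ is any Coxeter system of finite rank and
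$I\subseteq S$. We compute $\mu$ by the trace argument behind
Springer's formula (see [X]), carried out in the basis of 1.3.

\medskip
\noindent{\bf Lemma 3.1} If $d\in\mathcal D$ and $d\notin W_I$, then
$a(d_{(I)})<a(d)$.

\medskip
\noindent{\bf Proof.} We have $d\le_Rd_{(I)}$. If the lemma fails, then
$d\sim_Rd_{(I)}$ by 1.2(b). By 1.2(a) for $W_I$ and 1.2(d), the right
cell of $d_{(I)}$ in $W_I$ contains an element $d'$ of $\mathcal D$.
Then $d\sim_Rd'$ in $W$, so $d=d'\in W_I$, a contradiction.
\hfill$\Box$

\medskip
\noindent{\bf Theorem 3.2} Let $y\in W_I$ and $w\in W\setminus W_I$
satisfy $a(y)<a(w)$. Let $d$ be the element of $\mathcal D$ with
$d\sim_Lw$. Then
$$\mu(y,w)=\left\{\begin{array}{ll}
\gamma_{y^{-1},\,w_{(I)},\,(d_{(I)})^{-1}},&
\textrm{if }a(w)=a(y)+1\textrm{ and }W_Iw=W_Id,\\[2pt]
0,&\textrm{otherwise}.\end{array}\right.$$

\noindent{\bf Proof.} Since $w\notin W_I$, we have $w\not\le y$. By
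1.1(a),
$$\mu(y,w)=\sum_{u\in W}[v^{-1}]\big(h_{y^{-1},w,u}\,p_{e,u}\big).
\eqno{(1)}$$
Only elements $u\le_Lw$ occur, and they satisfy $a(u)\ge a(w)>a(y)$.
Fix such a $u$. Expand $C_w$ in the basis $\{B_z\}$, multiply by
$C_{y^{-1}}$, and return to the basis $\{C_u\}$. This gives
$$h_{y^{-1},w,u}=\sum_{z\in W}\sum_{x\in W_I}
p^*_{z,w}\;h_{y^{-1},z_{(I)},x}\;q^*_{u,\,xz^{(I)}}.\eqno{(2)}$$
For a non-zero term of (2), 1.3(a) and 1.2(b) give
$$\deg h_{y^{-1},z_{(I)},x}\le a(x)\le a(u_{(I)})\le a(u).$$
Equality throughout would imply $a(y)=a(x)=a(u)$ by 1.2(c), which is
false. So the middle factor has degree at most $a(u)-1$.

The outer factors have negative degree unless $z=w$ and $u=xz^{(I)}$.
Therefore $\deg h_{y^{-1},w,u}\le a(u)-1$, and
$$[v^{a(u)-1}]h_{y^{-1},w,u}=\left\{\begin{array}{ll}
[v^{a(u)-1}]h_{y^{-1},w_{(I)},u_{(I)}},&\textrm{if }W_Iu=W_Iw,\\[2pt]
0,&\textrm{otherwise}.\end{array}\right.\eqno{(3)}$$
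By 1.2(a), the term of (1) indexed by $u$ equals (3) if
$u\in\mathcal D$, and is zero if $u\notin\mathcal D$.

Suppose that this term is non-zero. Then $u\in\mathcal D$ and
$u\in W_Iw$, so $u\notin W_I$. Lemma 3.1 gives
$a(u_{(I)})\le a(u)-1$. Since (3) is non-zero, equality holds, and the
term is $\gamma_{y^{-1},w_{(I)},(u_{(I)})^{-1}}$. Now 1.2(c) gives
$$a(y)=a(u_{(I)})=a(u)-1\ge a(w)-1\ge a(y).$$
Hence $a(u)=a(w)=a(y)+1$. By 1.2(b) we get $u\sim_Lw$, so $u=d$.

Conversely, suppose that $a(w)=a(y)+1$, that $W_Iw=W_Id$, and that
$\gamma_{y^{-1},w_{(I)},(d_{(I)})^{-1}}\ne0$. Then
$a(d_{(I)})=a(y)=a(d)-1$. By (3), the term of (1) indexed by $d$ equals
this structure constant. The theorem follows. \hfill$\Box$

\medskip
The next corollary is Xi's reduction by star operations, stated for an
arbitrary Coxeter group. Star operations are those of [KL, \S4],
attached to pairs of generators whose product has order $3$.

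\medskip
\noindent{\bf Corollary 3.3} Suppose that left and right star
operations carry $y$ to the longest element of a finite standard
parabolic subgroup. Then $\mu(y,w)\le1$ for every $w$ with $a(y)<a(w)$.

\medskip
\noindent{\bf Proof.} Suppose that $\mu(y,w)\ge2$, so that
$l(w)-l(y)\ge3$. By 1.1(c) and 1.2(b), $y$ and $w$ have the same left
and right descent sets. So any star operation defined on $y$ is defined
on $w$. It preserves $a$ and changes lengths by $1$, whence
$l(y^*)<l(w^*)$. By [KL, Theorem 4.2], $\mu(y^*,w^*)=\mu(y,w)$.

We may thus assume that $y=w_I$. Then $w\notin W_I$. By 1.2(c) and (d),
the only non-zero $\gamma_{w_I,x,z}$ with $x,z\in W_I$ is
$\gamma_{w_I,w_I,w_I}=1$. Theorem 3.2 gives $\mu(y,w)\le1$, a
contradiction. \hfill$\Box$

\section{The proof of Theorem 2.1}

We now show that large structure constants do occur in Theorem 3.2. To
do this we compute $C_w$ for certain $w$ in which one generator occurs
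only once.

Let $I\subset S$ and $t\in S\setminus I$, and let $K$ and $X$ be as in
1.3(b). Assume that $W_K$ is finite, and put
$\pi=\sum_{k\in W_K}v^{2l(k)-l(w_K)}$. Recall that
$$C_{w_K}=\sum_{k\in W_K}v^{l(k)-l(w_K)}T_k,\qquad
C_{w_K}^2=\pi C_{w_K}.$$

\noindent{\bf Proposition 4.1} Let $x_1\in X$ and $x_2\in X^{-1}$. Put
$$x=x_1w_K,\qquad x'=w_Kx_2,\qquad w=x_1w_Ktx_2.$$
Then $a(w)>l(w_K)$, and for every $y\in W_I$ with $a(y)=l(w_K)$ we have
$$\mu(y,w)=\gamma_{x,x',y^{-1}}.$$

\noindent{\bf Proof.} By 1.3(b) the product $x_1\cdot w_Kt\cdot x_2$ is
reduced. Its middle factor is the longest element of
$W_{K\cup\{t\}}$. So $a(w)\ge l(w_K)+1$ by 1.2(b) and (d).

Since $K\subseteq\mathcal R(x)$ and $K\subseteq\mathcal L(x')$, we have
$$C_x=\sum_{u\in X}p_{uw_K,x}\,T_uC_{w_K},\qquad
C_{x'}=\sum_{u'\in X^{-1}}p_{w_Ku',x'}\,C_{w_K}T_{u'}.$$
Hence $C_xC_{x'}=\pi\sum_{z\in W_I}m_zC_z$ for some bar-invariant
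Laurent polynomials $m_z$.

Consider the bar-invariant element $E=\pi^{-1}C_xC_tC_{x'}$. We have
$C_t=T_t+v^{-1}$, and $T_t$ commutes with $C_{w_K}$. Therefore
$$E=E_1+v^{-1}\sum_{z\in W_I}m_zC_z,$$
where
$$E_1=\sum_{u\in X}\ \sum_{k\in W_K}\ \sum_{u'\in X^{-1}}
p_{uw_K,x}\;v^{l(k)-l(w_K)}\;p_{w_Ku',x'}\;T_uT_kT_tT_{u'}.$$
By 1.3(b), $T_uT_kT_tT_{u'}=T_{uktu'}$, and $uktu'\notin W_I$. The
coefficient of the term with $(u,k,u')=(x_1,w_K,x_2)$ is $1$. All the
other coefficients lie in $v^{-1}\mathbb Z[v^{-1}]$.

For $z\in W_I$ let $b_z$ be the unique bar-invariant Laurent polynomial
such that $r_z=v^{-1}m_z-b_z$ lies in $v^{-1}\mathbb Z[v^{-1}]$. The
element
$$E-\sum_{z\in W_I}b_zC_z=E_1+\sum_{z\in W_I}r_zC_z$$
is bar-invariant and belongs to
$T_w+\sum_zv^{-1}\mathbb Z[v^{-1}]T_z$. So it is $C_w$.

As $E_1$ involves no $T_y$ with $y\in W_I$, we obtain
$p_{y,w}=\sum_{z\in W_I}r_zp_{y,z}$ for $y\in W_I$. The terms with
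$z\ne y$ have degree at most $-2$. Thus
$$\mu(y,w)=[v^{-1}]r_y\qquad(y\in W_I).$$

Now let $a(y)=l(w_K)$. Then $\pi m_y=h_{x,x',y}$ has degree at most
$l(w_K)$, and $\pi$ is monic of degree $l(w_K)$. Since $m_y$ is
bar-invariant, it is the constant $\gamma_{x,x',y^{-1}}$. Hence
$b_y=0$ and $r_y=\gamma_{x,x',y^{-1}}v^{-1}$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem 2.1.} Take $I=S\setminus\{t\}$. Then
$W_I=W_{\rm af}$ and $W_K=W_0$. Take $x_1=n_\lambda w_0$ and
$x_2=w_0n_\nu$, so that $x=n_\lambda$ and $x'=n_\nu$. Since $t$
commutes with $w_0$, we have $w=w_{\lambda,\nu}$.

By 1.4(a) and 1.2(d), $a(n_\kappa)=N$ in $W$. Proposition 4.1 gives
$a(w_{\lambda,\nu})>N$ and
$$\mu(n_\kappa,w_{\lambda,\nu})=[v^N]h_{n_\lambda,n_\nu,n_\kappa}.$$
By 1.4(b) the right side is $m^\kappa_{\lambda,\nu}$. \hfill$\Box$

\medskip
\noindent{\bf Remark 4.2} Since $m^{\lambda+\nu}_{\lambda,\nu}\neq0$,
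Theorem 3.2 shows that $a(w_{\lambda,\nu})=N+1$ for all $\lambda,\nu$.
So in Example 2.3 we have $a(y)=3$ and $a(w)=4$.

\section{The lowest two-sided cell of an affine Weyl group}

In this section $W=W_{\rm af}$. All $h_{x,y,z}$ have degree at most
$N$, and the bases $\{T_w\}$ and $\{C_w\}$ agree modulo $v^{-1}$. Hence
$$\deg f_{x,y,z}\le N\qquad\textrm{and}\qquad
[v^N]f_{x,y,z}=[v^N]h_{x,y,z}.\eqno{(4)}$$
If this coefficient is non-zero, then it equals $\gamma_{x,y,z^{-1}}$,
and $x,y,z\in c_0$ by 1.2(c).

\medskip
\noindent{\bf Lemma 5.1} Let $y\notin c_0$ and $w\in c_0$. Let $d$ be
the element of $\mathcal D$ with $d\sim_Lw$. Then
$\mu(y,w)=[v^{N-1}]f_{y,d,w}$.

\medskip
\noindent{\bf Proof.} Write $T_{y^{-1}}C_w=\sum_zg_zC_z$. Only elements
$z\le_Lw$ occur, and by 1.2(b) they lie in the left cell of $w$. As
$y^{-1}\notin c_0$, every $f_{y^{-1},x,z}$ has degree at most $N-1$.
Comparing the two bases modulo $v^{-1}$, we get $\deg g_z\le N-1$ and
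$[v^{N-1}]g_z=[v^{N-1}]f_{y^{-1},w,z}$.

Applying $\tau$ gives $p_{y,w}=\sum_zg_zp_{e,z}$. By 1.2(a), only $z=d$
contributes to the coefficient of $v^{-1}$. So
$\mu(y,w)=[v^{N-1}]f_{y^{-1},w,d}$, and $f_{y^{-1},w,d}=f_{y,d,w}$ by
1.1(b). \hfill$\Box$

\medskip
\noindent{\bf Lemma 5.2} Let $y\notin c_0$ and $w\in c_0$. There is
$u\in W$ such that $uy$ is reduced and $uw$ is not.

\medskip
\noindent{\bf Proof.} Realize $W$ as the group generated by the
reflections in the walls $\{\alpha=k\}$, where $\alpha$ runs over a
finite root system and $k\in\mathbb Z$. We call these the
$\alpha$-walls. Let $A$ be the fundamental alcove. A product $uz$ is
reduced exactly when no wall separates $A$ from both $u^{-1}A$ and
$zA$.

Choose $p\in A$ and $p'\in yA$ such that $p'-p$ lies in an open Weyl
chamber $\mathcal C$. Take positive and simple roots with respect to
$\mathcal C$.

We claim that for some simple root $\alpha$, no $\alpha$-wall separates
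$A$ from $yA$. Otherwise choose a separating wall for each simple root.
These walls meet in a point $o$ at which all roots take integer values,
and $p\in o-\mathcal C$, $p'\in o+\mathcal C$. Let
$B\subset o-\mathcal C$ and $B'\subset o+\mathcal C$ be the alcoves
with vertex $o$. The integer part of every positive root is weakly
increasing along the sequence $A,B,B',yA$. So $y$ is a reduced product
$xw_Jx'$ with $l(w_J)=N$. This contradicts $y\notin c_0$ and proves the
claim.

Fix such an $\alpha$. Every wall separating $A$ from $yA$ has the form
$\{\beta=k\}$ with $\beta>0$, $\beta\ne\alpha$ and $k>\beta(p)$. These
roots $\beta$ are positive on both $\mathcal C$ and
$s_\alpha\mathcal C$. So for
$\zeta\in\mathcal C\cup s_\alpha\mathcal C$, the ray
$p-\mathbb R_{\ge0}\zeta$ crosses none of these walls.

By 1.4(a), some $\alpha$-wall $H$ separates $A$ from $wA$. Since
$\alpha$ has opposite signs on $\mathcal C$ and $s_\alpha\mathcal C$,
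we can choose $\zeta$ so that the ray crosses $H$. Take for $u^{-1}A$
an alcove which the ray meets beyond $H$. \hfill$\Box$

\medskip
\noindent{\bf Theorem 5.3} Let $W$ be an irreducible affine Weyl group.
For $y<w$ with $y\notin c_0$ and $w\in c_0$ we have
$$\mu(y,w)=\left\{\begin{array}{ll}
1,&\textrm{if }l(w)=l(y)+1,\\
0,&\textrm{otherwise}.\end{array}\right.$$

\noindent{\bf Proof.} The first case is clear. Suppose that
$\mu(y,w)\ne0$, and let $d$ be as in Lemma 5.1. Then $f_{y,d,w}$ has
degree $N-1$.

Choose $u$ as in Lemma 5.2 of minimal length, and write $u=su'$ with
$s\in S$ and $u'<u$. The product $u'y$ is reduced, so $u'w$ is reduced
by minimality. Hence $su'w<u'w$, and
$$T_uT_w=T_sT_{u'w}=T_{uw}+\xi T_{u'w}.$$
Now $T_{uy}T_d=T_u(T_yT_d)$. So by 1.1(b),
$f_{uy,d,u'w}-\xi f_{y,d,w}$ is a polynomial in $\xi$ with non-negative
coefficients. Thus $f_{uy,d,u'w}$ has degree $N$, and (4) gives
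$\gamma_{uy,d,(u'w)^{-1}}\ne0$. By 1.2(c) we get $uy=u'w$. Both
products are reduced, so $l(w)=l(y)+1$. \hfill$\Box$

\begin{thebibliography}{MW}

\bibitem[AB]{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory
and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[CH]{CH} X. Chen and H. Hu, \emph{Boundedness of Lusztig's
$a$-function for Coxeter groups of finite rank}, Invent. Math. (2026);
arXiv:2503.06432.

\bibitem[EW]{EW} B. Elias and G. Williamson, \emph{The Hodge theory of
Soergel bimodules}, Ann. of Math. 180 (2014), 1089--1136.

\bibitem[Ge]{Ge} M. Geck, \emph{On the induction of Kazhdan--Lusztig
cells}, Bull. London Math. Soc. 35 (2003), 608--614.

\bibitem[Gr]{Gr} R. M. Green, \emph{Leading coefficients of
Kazhdan--Lusztig polynomials and fully commutative elements},
J. Algebraic Combin. 30 (2009), 165--171.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, \emph{Representations of
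Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.

\bibitem[L1]{L1} G. Lusztig, \emph{Singularities, character formulas,
and a $q$-analog of weight multiplicities}, Ast\'erisque 101--102
(1983), 208--229.

\bibitem[L2]{L2} G. Lusztig, \emph{Cells in affine Weyl groups}, Adv.
Stud. Pure Math. 6 (1985), 255--287.

\bibitem[L3]{L3} G. Lusztig, \emph{Hecke Algebras with Unequal
Parameters}, CRM Monograph Series 18, Amer. Math. Soc., 2003;
arXiv:math/0208154.

\bibitem[MW]{MW} T. J. McLarnan and G. S. Warrington,
\emph{Counterexamples to the 0--1 conjecture}, Represent. Theory 7
(2003), 181--195.

\bibitem[SX]{SX} L. Scott and N. Xi, \emph{Some non-trivial
Kazhdan--Lusztig coefficients of an affine Weyl group}, Sci. China
Math. 53 (2010), 1919--1930.

\bibitem[Sh]{Sh} J.-Y. Shi, \emph{A two-sided cell in an affine Weyl
group}, J. London Math. Soc. 36 (1987), 407--420.

\bibitem[W]{W} L. Wang, \emph{Leading coefficients of the
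Kazhdan--Lusztig polynomials for an affine Weyl group of type
$\tilde B_2$}, arXiv preprint, 2008.

\bibitem[X]{X} N. Xi, \emph{The leading coefficient of certain
Kazhdan--Lusztig polynomials of the permutation group $S_n$},
J. Algebra 285 (2005), 136--145.

\end{thebibliography}

\end{document}
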